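\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the normalization of weak Lie 2-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorification, Lie 2-algebra, Dold-Kan correspondence}
\subjclass{Primary 17B55; Secondary 18G55, 55U15}

\begin{document}

\begin{abstract}
By a theorem of Roytenberg, weak Lie 2-algebras and 2-term
$EL_\infty$-algebras form equivalent 2-categories. We give a short
and complete proof, valid over any commutative ring, by reducing the
correspondence to the case of functors of a single variable. The
proof uses neither tensor products of linear categories nor derived
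brackets, and it yields both directions at once.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{Roy}
(Theorem 2.21 there), which says that normalization is an equivalence
from the 2-category of weak Lie 2-algebras to that of 2-term
$EL_\infty$-algebras. The strictly skew-symmetric case is due to Baez
and Crans \cite{BC}. Related correspondences were obtained for
Leibniz 2-algebras by Sheng and Liu \cite{SL} and for Lie 3-algebras
by Khudaverdyan, Mandal and Poncin \cite{KMP}, while Dehling
\cite{Deh} recovered the $EL_\infty$ axioms from operad theory.

The difficulty is that normalization does not commute with tensor
products. In \cite{Roy} this is met by a structure result for
$n$-linear functors, which supplies crossed module identities and a
derived bracket $[a,b]=[da,b]$. The naturality conditions are then
expanded for each piece of structure. For the converse, the bracket
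is rebuilt from the derived bracket and the axioms are checked again,
the checks being left to the reader. Brackets are built in the same
way in \cite{SL} and \cite{KMP}.

We avoid all of this by letting only one variable move at a time. A
bracket is a family of linear functors $[x,\cdot]$ together with
natural transformations $[u,\cdot]$ between them. So the one-variable
Dold-Kan correspondence already identifies brackets with chain maps,
and it identifies the alternator, the Jacobiator and the structure
maps of morphisms with homotopies. A single naturality square is
computed for this purpose (Lemma \ref{lem:one}). Each coherence law
then becomes the corresponding $EL_\infty$ equation on replacing
composition by addition. Every step is reversible, so no converse
remains to be proved.

The tools are classical. The one-variable correspondence goes back to
Grothendieck and Deligne \cite[\S1.4]{Del}; we prove it as in
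\cite{BC}, and our \emph{weight} is the negative of the arrow part
used there. Separation of variables is found in
\cite[\S II.3]{ML}, and was applied in \cite{KMP} to the naturality
of the Jacobiator. The proof that morphisms compose is the usual one
for monoidal functors. What we add is the observation that these
suffice for the whole theorem, the bracket included.

Section \ref{sec:lin} contains the linear algebra. In Section
\ref{sec:lie} we recall the definitions and prove the equivalence
(Theorem \ref{thm:main}). No result of \cite{Roy} is assumed.

\section{Linear categories and complexes}\label{sec:lin}

\subsection{Linear algebra in one variable}
We work over a commutative ring $\mathbf{k}$. A \emph{linear category}
$V$ is a category whose objects and arrows form $\mathbf{k}$-modules
$V_0$ and $V_1$, with linear source $s$, target $t$, identity
$x\mapsto1_x$ and composition $\circ$. Functors and natural
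transformations are \emph{linear} if they are given by linear maps.
An object written in place of an arrow stands for its identity.

The \emph{normalization} $C=N(V)$ is the complex with $C^0=V_0$,
$C^{-1}=\ker s$ and $d=t|_{\ker s}$. A 2-term complex $C$ in turn
gives a linear category $\Gamma(C)$, with objects $x\in C^0$ and
arrows $(x,a):x\to x+da$ for $a\in C^{-1}$, composed by adding the
second components. Identifying $(0,a)$ with $a$, we have
$N\Gamma(C)=C$.

Define the \emph{weight} of an arrow $u$ of $V$ by
$$|u|=1_{s(u)}-u\in C^{-1}.$$
It is linear in $u$ and vanishes on identities.

\begin{lemma}\label{lem:weight}
The weight maps the set of arrows $x\to y$ bijectively onto the set
of $a\in C^{-1}$ with $da=x-y$, and $|v\circ u|=|v|+|u|$.
\end{lemma}

\begin{proof}
The inverse map is $a\mapsto1_x-a$. For $u:x\to y$ and $v:y\to z$,
apply composition to the relation
$(v,u)=(v,1_y)+(1_y,u)-(1_y,1_y)$ among composable pairs. This gives
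$v\circ u=v+u-1_y$, whence $|v\circ u|=|v|+|u|$.
\end{proof}

Thus parallel arrows are equal exactly when their weights are, every
$a\in C^{-1}$ is a weight, and every arrow is invertible, with
$|u^{-1}|=-|u|$.

A \emph{homotopy} $\theta:f\Rightarrow g$ between chain maps is a map
of degree $-1$ with $d\theta+\theta d=f-g$. For 2-term complexes it
is a linear map $\theta:C^0\to C'^{-1}$ with $d\theta=f-g$ on $C^0$
and $\theta d=f-g$ on $C^{-1}$.

\begin{lemma}\label{lem:one}
Let $V,V'$ be linear categories with normalizations $C,C'$.
\begin{enumerate}
\item Linear functors $F:V\to V'$ correspond bijectively to chain
maps $f:C\to C'$, by the rule $Fx=fx$, $|F(u)|=f|u|$. The
correspondence preserves identities, composites and linear
combinations.
\item Let $F,G$ correspond to $f,g$. Linear families of arrows
$\Theta_x:Fx\to Gx$ correspond bijectively to linear maps
$\theta:C^0\to C'^{-1}$ with $d\theta=f-g$, by the rule
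$\theta x=|\Theta_x|$. The family is natural if and only if $\theta$
is a homotopy $f\Rightarrow g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A linear functor commutes with $s$, $t$ and $1$, so it restricts
to a chain map obeying the rule. Restriction preserves identities,
composites and linear combinations. Given $f$ and $u:x\to y$, we have
$df|u|=fx-fy$, so the rule determines a unique arrow
$F(u):fx\to fy$. It is linear in $u$, and functorial because weights
add.

(2) The first claim is Lemma \ref{lem:weight}. If $u:x\to y$ has
weight $a$, the equation $\Theta_y\circ F(u)=G(u)\circ\Theta_x$ is
equivalent to $\theta y+fa=ga+\theta x$, that is, to
$\theta da=fa-ga$.
\end{proof}

\subsection{Operations in several variables}
A \emph{bracket} on a linear category $L$ is a functor
$[\cdot,\cdot]:L\times L\to L$ which is bilinear on objects and on
arrows. We use two elementary facts about products of categories
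\cite[\S II.3]{ML}.

First, a family of arrows is natural in several variables if and only
if it is natural in each of them, since an arrow of a product is a
composite of arrows that move one variable each. Second, families of
functors $[x,\cdot]$ and $[\cdot,y]$ that agree on objects are the
restrictions of a functor of two variables if and only if
\begin{equation}\label{eq:int}
[x',v]\circ[u,y]=[u,y']\circ[x,v]
\end{equation}
for all $u:x\to x'$ and $v:y\to y'$. That functor is unique, $[u,v]$
being the common value in \eqref{eq:int}.

\begin{prop}\label{prop:bracket}
Brackets on $L$ correspond bijectively to chain maps
$[\cdot,\cdot]:C\otimes C\to C$, where $C=N(L)$, in such a way that
the functors $[x,\cdot]$ and $[\cdot,y]$ correspond to the chain maps
of the same name.
\end{prop}

\begin{proof}
Consider families of linear functors $[x,\cdot]$ and $[\cdot,y]$
which depend linearly on $x$ and $y$ and agree on objects. By Lemma
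\ref{lem:one}(1), they amount to a map $C\otimes C\to C$ of degree
zero with $d[x,b]=[x,db]$ and $d[a,y]=[da,y]$ for $a,b\in C^{-1}$.
Such a map is a chain map if and only if it kills
$d(a\otimes b)=da\otimes b-a\otimes db$.

On the other hand, the families come from a bracket if and only if
\eqref{eq:int} holds; the common value is bilinear in $u,v$ because
composition is linear. Now \eqref{eq:int} says that
$[u,\cdot]:[x,\cdot]\Rightarrow[x',\cdot]$ is natural. This family
has weight $[a,\cdot]$, where $a=|u|$. By Lemma \ref{lem:one}(2) it
is natural if and only if $[a,db]=[x-x',b]=[da,b]$ for all $b$. The
two conditions coincide.
\end{proof}

By an \emph{expression} we mean a linear combination of terms built
from brackets and linear functors, each term containing each of the
variables $x_1,\dots,x_n$ exactly once. Examples are $[Fx_1,Fx_2]$
and $[[x_1,x_2],x_3]+[x_2,[x_1,x_3]]$. An expression defines a
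multilinear functor $P:L^n\to L'$. Evaluated on the corresponding
chain maps, it also defines a chain map $p:C^{\otimes n}\to C'$.

\begin{prop}\label{prop:nat}
For expressions $P,Q:L^n\to L'$, taking weights is a bijection from
multilinear natural transformations $P\Rightarrow Q$ to homotopies
$p\Rightarrow q$.
\end{prop}

\begin{proof}
As $C'$ lies in degrees $-1$ and $0$, a map $h:C^{\otimes n}\to C'$
of degree $-1$ is just a multilinear map $(C^0)^n\to C'^{-1}$, and
the equation $dh+hd=p-q$ is vacuous when two or more arguments lie in
$C^{-1}$. So being a homotopy, like being natural, can be tested in
each variable while the others are fixed in $C^0=L_0$.

With the other variables fixed, $P$ is a linear combination of
composites of functors of the form $[x,\cdot]$, $[\cdot,y]$ and $F$,
and $p$ is the same combination of the corresponding chain maps. By
Lemma \ref{lem:one}(1), $P$ then corresponds to $p$, and likewise $Q$
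to $q$. Lemma \ref{lem:one}(2) finishes the proof.
\end{proof}

\begin{rem}
In \cite{Roy} the domain of the bracket is written $L\otimes L$. We
read ``bilinear functor'' as in \cite{BC}; these are the brackets
described in \cite[Proposition 2.6]{Roy}. The dimension-wise tensor
product does not represent them (compare \cite{KMP}). For instance,
if $L_0=0$, any bilinear operation on $L_1$ gives a linear functor on
that tensor product, whereas the only bracket, and the only chain map
$C\otimes C\to C$, is zero.
\end{rem}

\section{Lie 2-algebras and their normalization}\label{sec:lie}

\subsection{The 2-category of Lie 2-algebras}
The following definitions are those of \cite{Roy}, with the diagrams
written as equations. We use the same symbols for the operations of
different algebras, and $1$ denotes the identity of whatever summands
are not acted on.

\begin{defn}
A (weak) \emph{Lie 2-algebra} is a linear category $L$ with a bracket
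and multilinear natural transformations
$$S_{x,y}:[x,y]\to-[y,x],\qquad
J_{x,y,z}:[x,[y,z]]\to[[x,y],z]+[y,[x,z]],$$
the \emph{alternator} and the \emph{Jacobiator}. Writing
$\hat J_{x,y,z}=J_{x,y,z}^{-1}-1_{[y,[x,z]]}$, we require
\begin{gather}
\begin{aligned}
&([J_{x,y,z},w]+1+[z,J_{x,y,w}])\circ(J_{x,[y,z],w}+J_{x,z,[y,w]})
 \circ[x,J_{y,z,w}]\\
&\quad=(1+J_{y,[x,z],w}+J_{y,z,[x,w]})\circ
 (J_{[x,y],z,w}+[y,J_{x,z,w}])\circ J_{x,y,[z,w]},
\end{aligned}\tag{L1}\\
\hat J_{x,y,z}=(-\hat J_{y,x,z})\circ[S_{x,y},z],\tag{L2}\\
(S_{[x,y],z}+S_{y,[x,z]})\circ J_{x,y,z}
 =(-J_{x,z,y})\circ[x,S_{y,z}],\tag{L3}\\
(-S_{[y,z],x})\circ S_{x,[y,z]}=1.\tag{L4}
\end{gather}
\end{defn}

\begin{defn}
A \emph{morphism} $L\to L'$ is a linear functor $F$ with a bilinear
natural transformation $F^2_{x,y}:[Fx,Fy]\to F[x,y]$ such that
\begin{gather}
F(S_{x,y})\circ F^2_{x,y}=(-F^2_{y,x})\circ S_{Fx,Fy},\tag{L5}\\
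\begin{aligned}
&F(J_{x,y,z})\circ F^2_{x,[y,z]}\circ[Fx,F^2_{y,z}]\\
&\quad=(F^2_{[x,y],z}+F^2_{y,[x,z]})\circ
 ([F^2_{x,y},Fz]+[Fy,F^2_{x,z}])\circ J_{Fx,Fy,Fz}.
\end{aligned}\tag{L6}
\end{gather}
A \emph{2-morphism} $(F,F^2)\Rightarrow(G,G^2)$ is a linear natural
transformation $\Theta:F\Rightarrow G$ such that
\begin{equation}
\Theta_{[x,y]}\circ F^2_{x,y}=G^2_{x,y}\circ[\Theta_x,\Theta_y].
\tag{L7}
\end{equation}
\end{defn}

Morphisms are composed by the rule
$(GF)^2_{x,y}=G(F^2_{x,y})\circ G^2_{Fx,Fy}$, and 2-morphisms are
composed as natural transformations. In particular, the horizontal
composite of $\Theta:F\Rightarrow G$ and $\Xi:H\Rightarrow K$ has
components $K(\Theta_x)\circ\Xi_{Fx}$.

\begin{prop}\label{prop:2cat}
These data form a strict 2-category $\mathbf{2Lie}$.
\end{prop}

\begin{proof}
We suppress subscripts, which are determined by sources and targets.
For a word $P$ in the bracket, define
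$F^P:P(Fx_1,\dots,Fx_n)\to F(P(x_1,\dots,x_n))$ by $F^{x_i}=1$ and
$F^{[P,Q]}=F^2\circ[F^P,F^Q]$, and extend linearly in $P$. Both (L5)
and (L6) then read
$$F(\alpha)\circ F^P=F^Q\circ\alpha,$$
where $\alpha:P\Rightarrow Q$ is $S$ or $J$. We have
$(GF)^P=G(F^P)\circ G^P$ by induction on $P$, the inductive step
being the naturality of $G^2$:
\begin{align*}
(GF)^{[P,Q]}&=G(F^2)\circ G^2\circ[G(F^P),G(F^Q)]\circ[G^P,G^Q]\\
&=G(F^2)\circ G([F^P,F^Q])\circ G^2\circ[G^P,G^Q].
\end{align*}
So a composite of morphisms is a morphism:
$$GF(\alpha)\circ G(F^P)\circ G^P=G(F^Q)\circ G(\alpha)\circ G^P
=G(F^Q)\circ G^Q\circ\alpha.$$
The morphisms $(1,1)$ are units, and both bracketings of $HGF$ give
$HG(F^2)\circ H(G^2)\circ H^2$.

Identities and vertical composites satisfy (L7) because the bracket
is a functor. For horizontal composites, use in turn the naturality
of $\Xi$, (L7) for $\Theta$ and $\Xi$, and the naturality of $K^2$:
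\begin{align*}
K(\Theta)\circ\Xi\circ H(F^2)\circ H^2
&=K(\Theta\circ F^2)\circ\Xi\circ H^2\\
&=K(G^2)\circ K([\Theta,\Theta])\circ K^2\circ[\Xi,\Xi]\\
&=K(G^2)\circ K^2\circ[K(\Theta)\circ\Xi,K(\Theta)\circ\Xi].
\end{align*}
The remaining axioms hold for all natural transformations.
\end{proof}

\subsection{The 2-category of 2-term $EL_\infty$-algebras}
We again follow \cite{Roy}, but arrange the terms of each equation in
the order of the corresponding law above. The variables in
(E1)--(E7) range over $C^0$.

\begin{defn}
A \emph{2-term $EL_\infty$-algebra} is a 2-term complex $C$ with a
chain map $[\cdot,\cdot]:C\otimes C\to C$, a homotopy
$\langle x,y\rangle$ from $[x,y]$ to $-[y,x]$, and a homotopy
$\langle x,y,z\rangle$ from $[x,[y,z]]$ to $[[x,y],z]+[y,[x,z]]$,
such that
\begin{gather}
\begin{aligned}
&[\langle x,y,z\rangle,w]+[z,\langle x,y,w\rangle]
 +\langle x,[y,z],w\rangle+\langle x,z,[y,w]\rangle\\
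&\qquad+[x,\langle y,z,w\rangle]\\
&\quad=\langle y,[x,z],w\rangle+\langle y,z,[x,w]\rangle
 +\langle[x,y],z,w\rangle+[y,\langle x,z,w\rangle]\\
&\qquad+\langle x,y,[z,w]\rangle,
\end{aligned}\tag{E1}\\
-\langle x,y,z\rangle=\langle y,x,z\rangle+[\langle x,y\rangle,z],
 \tag{E2}\\
\langle[x,y],z\rangle+\langle y,[x,z]\rangle+\langle x,y,z\rangle
 =-\langle x,z,y\rangle+[x,\langle y,z\rangle],\tag{E3}\\
-\langle[y,z],x\rangle+\langle x,[y,z]\rangle=0.\tag{E4}
\end{gather}
\end{defn}

\begin{defn}
A \emph{morphism} $C\to C'$ is a chain map $f$ with a homotopy
$f^2(x,y)$ from $[fx,fy]$ to $f[x,y]$ such that
\begin{gather}
f\langle x,y\rangle+f^2(x,y)=-f^2(y,x)+\langle fx,fy\rangle,
 \tag{E5}\\
\begin{aligned}
&f\langle x,y,z\rangle+f^2(x,[y,z])+[fx,f^2(y,z)]\\
&\quad=f^2([x,y],z)+f^2(y,[x,z])+[f^2(x,y),fz]+[fy,f^2(x,z)]\\
&\qquad+\langle fx,fy,fz\rangle.
\end{aligned}\tag{E6}
\end{gather}
A \emph{2-morphism} $(f,f^2)\Rightarrow(g,g^2)$ is a homotopy
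$\theta:f\Rightarrow g$ such that
\begin{equation}
\theta[x,y]+f^2(x,y)=g^2(x,y)+[gx,\theta y]+[\theta x,fy].\tag{E7}
\end{equation}
\end{defn}

\begin{rem}
Since $gx=fx-d\theta x$, the term $[gx,\theta y]$ equals
$[fx,\theta y]-[d\theta x,\theta y]$. In \cite{Roy} it appears in the
latter form, with the last term written as a derived bracket.
\end{rem}

Morphisms are composed by the rule
$(gf)^2(x,y)=g(f^2(x,y))+g^2(fx,fy)$, with units $(1,0)$. The
2-morphisms are composed as homotopies: vertically by addition, with
units $0$, and horizontally by sending $\theta:f\Rightarrow g$ and
$\xi:h\Rightarrow k$ to $k\theta+\xi f$. We can now prove
Roytenberg's theorem.

\begin{thm}\label{thm:main}
These data form a strict 2-category $\mathbf{2TermEL_\infty}$. The
constructions $N$ and $\Gamma$ extend to strict 2-functors
$$N:\mathbf{2Lie}\rightleftarrows\mathbf{2TermEL_\infty}:\Gamma$$
with $N\Gamma=1$ and with $\Gamma N$ 2-naturally isomorphic to $1$.
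In particular, the two 2-categories are equivalent.
\end{thm}

\begin{proof}
Fix the underlying linear categories. By Lemma \ref{lem:one} and
Proposition \ref{prop:bracket}, linear functors and brackets
correspond bijectively to chain maps. By Proposition \ref{prop:nat},
the formulas
$$|S_{x,y}|=\langle x,y\rangle,\quad
|J_{x,y,z}|=\langle x,y,z\rangle,\quad
|F^2_{x,y}|=f^2(x,y),\quad|\Theta_x|=\theta x$$
put the remaining data in bijection as well.

Each of (L1)--(L7) equates two parallel arrows, so it holds if and
only if their weights agree. The weight is linear, and it satisfies
\begin{gather*}
|v\circ u|=|v|+|u|,\qquad|1|=0,\qquad|F(u)|=f|u|,\\
\bigl|[x,u]\bigr|=[x,|u|],\qquad\bigl|[u,y]\bigr|=[|u|,y].
\end{gather*}
Moreover $|\hat J_{x,y,z}|=-\langle x,y,z\rangle$ and
$[\Theta_x,\Theta_y]=[Gx,\Theta_y]\circ[\Theta_x,Fy]$. Taking weights
therefore turns (L$i$) into (E$i$), term by term, for $i=1,\dots,7$.
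It likewise turns the units and the three composition rules of
$\mathbf{2Lie}$ into those just given.

Hence $N$ is a bijection from Lie 2-algebra structures on $L$ to
$EL_\infty$ structures on $N(L)$. It is also a bijection on the
morphisms, and on the 2-morphisms, between any two given Lie
2-algebras, and it preserves units and compositions. In particular,
every 2-term $EL_\infty$-algebra $C$ is the normalization of a unique
Lie 2-algebra $\Gamma(C)$ on the linear category of that name. Define
$\Gamma$ on morphisms and 2-morphisms by the inverse bijections. They
carry the 2-category structure of Proposition \ref{prop:2cat} over to
$\mathbf{2TermEL_\infty}$, and $N$ and $\Gamma$ become strict
2-functors with $N\Gamma=1$.

Finally, $\Gamma N(L)$ and $L$ have the same normalization, whose
identity lifts to a unique isomorphism
$\varepsilon_L:\Gamma N(L)\to L$. The equations expressing the
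2-naturality of $\varepsilon$ hold after applying $N$. Since $N$ is
injective on parallel morphisms and on parallel 2-morphisms, they
hold in $\mathbf{2Lie}$.
\end{proof}

\subsection{Special cases}
An arrow is an identity exactly when its weight is zero. So the
equivalence restricts to the \emph{hemistrict} Lie 2-algebras
($J=1$), which correspond to $\langle\cdot,\cdot,\cdot\rangle=0$, and
to the \emph{semistrict} ones ($S=1$), which correspond to
$\langle\cdot,\cdot\rangle=0$. In the latter case the bracket is
skew-symmetric, and (E2), (E3) and (E5) say that
$\langle\cdot,\cdot,\cdot\rangle$ and $f^2$ are too. Up to
conventions, this is the equivalence with 2-term $L_\infty$-algebras
of \cite{BC}.

The proof also matches each (L$i$) with (E$i$) independently of the
other axioms. Omitting the alternator and axioms 2--5 therefore gives
the equivalence for Leibniz 2-algebras \cite{SL}, with 2-morphisms
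included.

\begin{thebibliography}{9}

\bibitem{BC} J. C. Baez and A. S. Crans, \emph{Higher-dimensional
algebra VI: Lie 2-algebras}, Theory Appl. Categ. \textbf{12} (2004),
492--538.

\bibitem{Deh} M. Dehling, \emph{On weak Lie 3-algebras},
arXiv:1710.11104.

\bibitem{Del} P. Deligne, \emph{La formule de dualit\'e globale},
SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{KMP} D. Khudaverdyan, A. Mandal and N. Poncin, \emph{Higher
categorified algebras versus bounded homotopy algebras}, Theory Appl.
Categ. \textbf{25} (2011), 251--275.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working
mathematician}, 2nd ed., Graduate Texts in Math. 5, Springer, 1998.

\bibitem{Roy} D. Roytenberg, \emph{On weak Lie 2-algebras},
arXiv:0712.3461.

\bibitem{SL} Y. Sheng and Z. Liu, \emph{Leibniz 2-algebras and
twisted Courant algebroids}, arXiv:1012.5515.

\end{thebibliography}

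\end{document}
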